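\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wed}{wed}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Wedge operations, puzzles and Gale duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park encoded the characteristic maps over an iterated wedge $K(J)$ by puzzles, and proved that a puzzle is realizable exactly when all of its subsquares are. We give a short self-contained proof of this theorem, valid in each of their four categories. After Gale duality, to realize a puzzle is to attach one vector to each vertex of $K(J)$. The edges at one corner of the puzzle determine these vectors, and each remaining corner is checked with a single square.
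\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A \emph{toric manifold} is a smooth complete toric variety. Its fan is recorded by a simplicial sphere and a \emph{characteristic map}, which lists the primitive generators of the rays. More general characteristic maps, over $\Z$ or $\Z_2$, describe the topological and real analogues of toric manifolds. Thus the classification of these spaces asks for all characteristic maps over a given sphere.

Let $K$ be a star-shaped simplicial sphere with $m$ vertices, and let $K(J)$ be its iterated wedge associated with $J=(j_1,\dots,j_m)$. A characteristic map over $K(J)$ has one projection onto $K$ for each vertex of $\Delta^{j_1-1}\times\dots\times\Delta^{j_m-1}$. Choi and Park \cite{CP17} call an assignment of characteristic maps to these vertices a \emph{puzzle} if it is compatible along the edges, and call it \emph{realizable} if it consists of the projections of one map. They allow four categories: $\Z$-characteristic maps, $\Z_2$-characteristic maps, positively oriented maps, and fan-giving maps. Their main result is the following; the definitions are recalled in Sections~\ref{sec:dual} and~\ref{sec:puzzle}.

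\begin{theorem}[{\cite[Theorem~5.4]{CP17}}]\label{thm:main}
In each of the four categories, a puzzle is realizable precisely when every one of its subsquares is realizable.
\end{theorem}

The proof in \cite{CP17} has three stages.
\begin{enumerate}
\item Row operations bring a characteristic matrix over $K(J)$ to a block standard form.
\item A recursion based on the wedge theorem of \cite{CP16} reduces the problem to cubes.
\item A calculus of marked row vectors computes the projections of a standard form, and a second induction reduces cubes to squares.
\end{enumerate}
Projection is awkward there because it is a quotient, so that one must change basis before reading it off.

We work with the Gale dual, for which projection is restriction to a subset of the vertices. The three stages are then replaced by one short induction (Theorem~\ref{thm:core}). It rests on the observation that the Gale dual of a given map is determined by all but one of its vectors (Lemma~\ref{lem:rigid}). No standard forms, cubes or matrix computations occur, and the wedge theorem is not used. Section~\ref{sec:fan} treats orientations and fans. For these, \cite{CP17} relies on \cite{CP16}; we include a proof so that nothing is left to a citation. Section~\ref{sec:example} shows that many squares need not be checked at all.

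The dual language is not new. Gale duality for characteristic maps is found in \cite[Section~7.5]{BP}, and \cite{CP17} uses it for a separate result, the finiteness of seeds, which we do not discuss. The closest earlier works are two papers on the mod~$2$ case. Choi and Vall\'ee \cite{CV} describe edges and realizable squares by dual maps, observing that an edge changes one dual vector, and they quote Theorem~\ref{thm:main} in order to build an algorithm on it. Choi, Jang and Vall\'ee \cite{CJV} show that projection deletes dual vectors, and use dual maps to study irreducible puzzles. Lemmas~\ref{lem:gale} and~\ref{lem:proj} should be credited to these sources. The idea of starting from one corner and its neighbors comes from \cite[Proposition~4.3]{CP17}. Our contribution is the direct proof of Theorem~\ref{thm:main} from this description, which we have not found in the literature.

\section{Wedge operation and dual characteristic map}\label{sec:dual}
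Throughout, $R$ is $\Z$ or $\Z_2$, and $K$ is a star-shaped simplicial sphere of dimension $n-1$ with vertex set $[m]$. We put $\ell=m-n$. Until Section~\ref{sec:fan} we use only that $K$ is pure. A \emph{cofacet} is the complement of a facet in the vertex set.

For a tuple $J=(j_1,\dots,j_m)$ of positive integers, the complex $K(J)$ of \cite{BBCG} has vertices $i_a$, where $i\in[m]$ and $1\le a\le j_i$. A set $S$ of vertices is a face when
\[
\{i\in[m]\mid i_1,\dots,i_{j_i}\in S\}\in K.
\]
If $j_v=2$ and all other entries are $1$, this is the \emph{wedge} $\wed_vK$. Let $I(J)=[j_1]\times\dots\times[j_m]$. Taking complements in the definition, we see that the cofacets of $K(J)$ are the sets
\begin{equation}\label{eq:cofacet}
\{i_{\alpha_i}\mid i\in C\},\qquad C\text{ a cofacet of }K,\quad \alpha\in I(J).
\end{equation}
In particular, they all have $\ell$ elements.

\begin{definition}
Let $L$ be a pure complex on $V$ whose facets have $d$ elements and whose cofacets have $\ell$ elements. A \emph{characteristic map} over $L$ is a map $\lambda\colon V\to R^d$ taking every facet to a basis. Its $\GL_d(R)$-orbit is its \emph{D-J class}. A \emph{dual characteristic map} over $L$ is a map $\phi\colon V\to R^\ell$ taking every cofacet to a basis.
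\end{definition}

We regard these maps as matrices with columns indexed by $V$, and say that $\phi$ is \emph{dual} to $\lambda$ if the rows of $\phi$ form a basis of $\ker\lambda\subset R^V$.

\begin{lemma}\label{lem:gale}
Duality is a bijection between the D-J classes over $L$ and the $\GL_\ell(R)$-orbits of dual characteristic maps over $L$.
\end{lemma}
\begin{proof}
Consider the submodules $N\subset R^V$ such that $R^V=N\oplus R^\tau$ for every facet $\tau$. This condition says that each $R^\tau\to R^V/N$ is bijective, so these submodules correspond to D-J classes by $N=\ker\lambda$. It also says that each coordinate projection $N\to R^{V\setminus\tau}$ is bijective, so they correspond to orbits of dual characteristic maps by taking row spaces.
\end{proof}

The next lemma is what allows us to compare different realizations.

\begin{lemma}\label{lem:rigid}
Let $\phi$ and $\psi$ be dual to the same characteristic map $\lambda$. Suppose that they agree outside a set $S$ of vertices, and that the vectors $\lambda(i)$, $i\in S$, are linearly independent. Then $\phi=\psi$. In particular, this holds if they agree outside one vertex.
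\end{lemma}
\begin{proof}
Each row of $\phi-\psi$ is a linear relation among the $\lambda(i)$, $i\in S$, and so is zero. For the last assertion, every vertex $v$ lies in a facet, so $\lambda(v)$ is part of a basis.
\end{proof}

\section{Puzzle and dual realization}\label{sec:puzzle}
For a characteristic map $\Lambda$ and a face $\sigma$, the \emph{projection} $\proj_\sigma\Lambda$ is the D-J class over the link of $\sigma$ obtained by reducing $\Lambda$ modulo the span of $\Lambda(\sigma)$. For $\alpha\in I(J)$, let $\sigma(\alpha)$ be the face of $K(J)$ complementary to $\{1_{\alpha_1},\dots,m_{\alpha_m}\}$. We identify its link with $K$ by $i_{\alpha_i}\mapsto i$.

Let $G(J)$ be the graph on $I(J)$ in which two elements are joined by an edge \emph{colored} $v$ when they differ exactly in the $v$th coordinate.

\begin{definition}[\cite{CP17}]\label{def:puzzle}
A \emph{puzzle} of $(K,J)$ assigns a D-J class $p(\alpha)$ over $K$ to each $\alpha\in I(J)$, so that the classes at the ends of any edge of $G(J)$ colored $v$ are the two projections of some characteristic map over $\wed_vK$. It is \emph{realizable} if some characteristic map $\Lambda$ over $K(J)$ satisfies
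\[
p(\alpha)=\proj_{\sigma(\alpha)}\Lambda\qquad\text{for all }\alpha\in I(J).
\]
The restriction of $p$ to a nonempty product $A_1\times\dots\times A_m\subset I(J)$ is a puzzle of $(K,(|A_1|,\dots,|A_m|))$, called a \emph{subpuzzle}. It is a \emph{subsquare} if two of the $A_i$ have two elements and the others have one.
\end{definition}

In the terms of \cite{CP17}, a puzzle is a color-preserving homomorphism from $G(J)$ to the pre-diagram of $K$. Note that each edge of a puzzle is realizable by definition.

For any map $\Phi$ from the vertices of $K(J)$ to $R^\ell$ and any $\alpha\in I(J)$, define $\Phi_\alpha\colon[m]\to R^\ell$ by
\[
\Phi_\alpha(i)=\Phi(i_{\alpha_i}).
\]

\begin{lemma}\label{lem:proj}
The map $\Phi$ is a dual characteristic map over $K(J)$ if and only if every $\Phi_\alpha$ is one over $K$. If $\Phi$ is dual to $\Lambda$, then $\Phi_\alpha$ is dual to $\proj_{\sigma(\alpha)}\Lambda$.
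\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:cofacet}. A combination of the vectors $\Lambda(i_{\alpha_i})$ vanishes modulo the span of $\Lambda(\sigma(\alpha))$ exactly when its coefficients extend to an element of $\ker\Lambda$. Hence the kernel of the projection is obtained from $\ker\Lambda$ by deleting the coordinates in $\sigma(\alpha)$. It is therefore the row space of $\Phi_\alpha$.
\end{proof}

Call $\Phi$ a \emph{dual realization} of $p$ if $\Phi_\alpha$ is dual to $p(\alpha)$ for every $\alpha$. By Lemmas~\ref{lem:gale} and~\ref{lem:proj}, \emph{a puzzle is realizable if and only if it has a dual realization}. Multiplying a dual realization by an element of $\GL_\ell(R)$ gives another. So at any one corner $\alpha$, we may prescribe $\Phi_\alpha$ to be any map dual to $p(\alpha)$.

\section{Squares to puzzles}\label{sec:core}
We now prove Theorem~\ref{thm:main} for $\Z$- and $\Z_2$-characteristic maps.

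\begin{theorem}\label{thm:core}
A puzzle $p$ has a dual realization if and only if each of its subsquares has one. A dual realization is unique up to $\GL_\ell(R)$.
\end{theorem}
\begin{proof}
A dual realization of $p$ restricts to one of each subpuzzle. Conversely, assume that each subsquare has a dual realization.

Put $\one=(1,\dots,1)$, choose $\phi$ dual to $p(\one)$, and set $\Phi(i_1)=\phi(i)$. For $a\ge2$, let $\alpha$ be the neighbor of $\one$ with $\alpha_v=a$. The edge joining $\one$ and $\alpha$ has a dual realization equal to $\phi$ at $\one$. That is, there is a vector whose substitution for $\phi(v)$ gives a map dual to $p(\alpha)$. Take it as $\Phi(v_a)$. This defines $\Phi$. By Lemma~\ref{lem:rigid} the only choice made was that of $\phi$, which proves uniqueness.

We show that $\Phi_\alpha$ is dual to $p(\alpha)$, by induction on the number of coordinates of $\alpha$ different from $1$. If there is at most one, this holds by construction. Otherwise, take $v\ne w$ with $\alpha_v,\alpha_w\ne1$. Let $\beta$, $\gamma$ and $\delta$ be obtained from $\alpha$ by resetting to $1$ the coordinate $v$, the coordinate $w$, and both, respectively. The induction hypothesis applies to these three corners. In particular, the subsquare on $\alpha,\beta,\gamma,\delta$ has a dual realization $\Psi$ with $\Psi_\delta=\Phi_\delta$.

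Since $\beta$ and $\delta$ differ only in the coordinate $w$, the maps $\Psi_\beta$ and $\Phi_\beta$ agree outside $w$. Both are dual to $p(\beta)$, so they are equal by Lemma~\ref{lem:rigid}. In the same way $\Psi_\gamma=\Phi_\gamma$. Each $\alpha_i$ equals $\beta_i$ or $\gamma_i$, and hence $\Phi_\alpha=\Psi_\alpha$, which is dual to $p(\alpha)$.
\end{proof}

\section{Orientations and fans}\label{sec:fan}
Let $R=\Z$. Let $L$ be a pure complex in which every \emph{ridge}, or face of codimension one, lies in exactly two facets. This holds for $K(J)$, which is a sphere \cite[Proposition~2.2]{CP16}, and it is inherited by links. A characteristic map $\lambda$ over $L$ assigns to each face $\sigma$ the real cone generated by $\lambda(\sigma)$.

The map is \emph{positively oriented} if, for every ridge, the cones of the two facets containing it lie on opposite sides of the hyperplane that it spans. For a sphere, this is equivalent to the usual condition that the signs of the determinants of the facets define an orientation. The map is \emph{fan-giving} if the relative interiors of its cones partition the space. Fan-giving maps are positively oriented, and both properties pass to projections.

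In each of these two categories, all the characteristic maps in Definition~\ref{def:puzzle}, including those over $\wed_vK$, are required to lie in the category. It remains to check that the realization found in Section~\ref{sec:core} lies in it too. This follows from \cite[Theorem~1.1]{CP16}, and we claim no novelty for it. We give a direct argument using the standard degree count; compare \cite[Section~2]{HM} and \cite[Lemma~4.1]{IM}. Call a vector \emph{generic} if it lies on no hyperplane spanned by a ridge.

\begin{lemma}\label{lem:degree}
A positively oriented map is fan-giving if some generic vector lies in at most one maximal cone.
\end{lemma}
\begin{proof}
Join two generic vectors by a path that crosses the hyperplanes one at a time. At each crossing, the maximal cones entered and those left are paired by their common ridges. So the number of maximal cones containing a generic vector is constant. It is positive, so the cones cover the space, and under our hypothesis it is $1$.

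The covering property also holds for $\proj_\sigma\lambda$. Thus the cones of the facets containing $\sigma$ cover a neighborhood of the relative interior of the cone of $\sigma$. Suppose that the cones of $\sigma$ and $\sigma'$ share a relative interior point. A nearby generic vector lies in the cone of a facet containing $\sigma$, and in that of a facet containing $\sigma'$. These facets coincide, so $\sigma=\sigma'$ by linear independence.
\end{proof}

\begin{proposition}\label{prop:category}
Let $p$ be a puzzle in the positively oriented or the fan-giving category. Then any $\Z$-characteristic map $\Lambda$ realizing $p$ lies in that category.
\end{proposition}
\begin{proof}
We use induction on $k=\sum_i(j_i-1)$. If $k\le1$, then $G(J)$ is a point or an edge. By definition $p$ has a realization in the category, and by the uniqueness in Theorem~\ref{thm:core} it is D-J equivalent to $\Lambda$.

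Let $k\ge2$, and let $W$ be the set of vertices $i_a$ with $j_i\ge2$. For $u=i_a\in W$, the projection $\proj_u\Lambda$ realizes the subpuzzle defined by $\alpha_i\ne a$, so it lies in the category by induction. Every facet contains some $\sigma(\alpha)$, which consists of $k$ elements of $W$. Hence every ridge contains some $u\in W$, and the condition on opposite sides at that ridge can be checked in $\proj_u\Lambda$. So $\Lambda$ is positively oriented.

In the fan-giving case, choose $v$ with $j_v\ge2$. By \eqref{eq:cofacet}, a facet $\tau$ not containing $v_1$ contains $v_2$. The cone of $\tau$ does not contain $\Lambda(v_1)$, since otherwise the ray of $v_1$ in the fan $\proj_{v_2}\Lambda$ would lie in the cone of $\tau\setminus\{v_2\}$. So a generic vector near $\Lambda(v_1)$ lies only in cones of facets containing $v_1$. It lies in at most one of these, because $\proj_{v_1}\Lambda$ is fan-giving. Lemma~\ref{lem:degree} now applies.
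\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Lambda$ realizes $p$, then its projection with respect to $\{i_a\mid a\notin A_i\}$ realizes the subpuzzle on $A_1\times\dots\times A_m$ and lies in the same category. Conversely, if all subsquares are realizable, Theorem~\ref{thm:core} gives a realization of $p$. In the two categories of this section, Proposition~\ref{prop:category} shows that it is of the required kind.
\end{proof}

Together with the uniqueness in Theorem~\ref{thm:core}, this gives the classification of \cite[Corollary~5.6]{CP17}.

\begin{corollary}
In each category, taking projections is a bijection from the D-J classes over $K(J)$ to the puzzles of $(K,J)$ whose subsquares are all realizable.
\end{corollary}

\section{Combinatorics of squares}\label{sec:example}
Lemma~\ref{lem:rigid} also tells us which squares can fail to be realizable. For polygons and $R=\Z_2$, the case distinction below appears in \cite[Section~3]{CP19}.

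\begin{proposition}
A subsquare with colors $v$ and $w$ is realizable if one of its corners $\lambda$ satisfies $\lambda(v)\ne\pm\lambda(w)$. In particular, if any two vertices of $K$ span an edge, then every puzzle is realizable.
\end{proposition}
\begin{proof}
Let $\phi$ be dual to $\lambda$, and let $\phi^{x,y}$ be the map obtained by giving $\phi$ the values $x$ at $v$ and $y$ at $w$. Going once around the square and realizing each edge, we obtain duals
\[
\phi=\phi^{x,y},\quad \phi^{x',y},\quad \phi^{x',y'},\quad \phi^{x'',y'},\quad \phi^{x'',y''}
\]
of the successive corners. The first and the last are both dual to $\lambda$. The primitive vectors $\lambda(v)$ and $\lambda(w)$ are independent, so $x''=x$ by Lemma~\ref{lem:rigid}. Thus the first four maps form a dual realization, and Proposition~\ref{prop:category} takes care of the category. If $\{v,w\}\in K$, the hypothesis always holds, so the last assertion follows from Theorem~\ref{thm:main}.
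\end{proof}

The remaining squares do impose conditions.

\begin{example}
Let $K$ be the $4$-cycle with vertices $1,2,3,4$ in cyclic order, and put
\[
\lambda_k=\begin{pmatrix}1&0&-1&0\\0&1&k&-1\end{pmatrix},\qquad
\phi_{s,t}=\begin{pmatrix}1&s&1&t\\0&1&0&1\end{pmatrix}.
\]
The maps $\lambda_k$ give the Hirzebruch surfaces and represent distinct D-J classes, and $\phi_{s,t}$ is dual to $\lambda_{t-s}$. Changing only $s$ or only $t$, we see that any two of the $\lambda_k$ are compatible along an edge colored $2$ or $4$. So for $J=(1,j_2,1,j_4)$, every integer matrix $(k_{ab})$ of size $j_2\times j_4$ defines a puzzle.

By the construction in Theorem~\ref{thm:core}, this puzzle is realizable exactly when $k_{ab}=t_b-s_a$ for some integers $s_a$ and $t_b$. A subsquare is realizable exactly when $k_{ab}+k_{a'b'}=k_{ab'}+k_{a'b}$. Here Theorem~\ref{thm:main} is the familiar fact that a function of two variables with vanishing mixed differences is a sum of functions of one variable.
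\end{example}

\begin{thebibliography}{99}

\bibitem{BBCG}
A.~Bahri, M.~Bendersky, F.~R.~Cohen, and S.~Gitler, \emph{Operations on polyhedral products and a new topological construction of infinite families of toric manifolds}, Homology Homotopy Appl. 17 (2015), 137--160.

\bibitem{BP}
V.~M.~Buchstaber and T.~E.~Panov, \emph{Torus actions and their applications in topology and combinatorics}, University Lecture Series 24, Amer. Math. Soc., 2002.

\bibitem{CJV}
S.~Choi, H.~Jang, and M.~Vall\'ee, \emph{Toric wedge induction and toric lifting property for piecewise linear spheres with a few vertices}, \texttt{arXiv:2404.15600}.

\bibitem{CP16}
S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries}, Tohoku Math. J. (2) 68 (2016), 91--138; \texttt{arXiv:1305.0136}.

\bibitem{CP17}
S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries II}, Canad. J. Math. 69 (2017), 767--789; \texttt{arXiv:1507.08306}.

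\bibitem{CP19}
S.~Choi and H.~Park, \emph{Small covers over wedges of polygons}, J. Math. Soc. Japan 71 (2019), 739--764.

\bibitem{CV}
S.~Choi and M.~Vall\'ee, \emph{An algorithmic strategy for finding characteristic maps over wedged simplicial complexes}, Pacific J. Math. 320 (2022), 13--43; \texttt{arXiv:2111.07298}.

\bibitem{HM}
A.~Hattori and M.~Masuda, \emph{Theory of multi-fans}, Osaka J. Math. 40 (2003), 1--68.

\bibitem{IM}
H.~Ishida and M.~Masuda, \emph{Todd genera of complex torus manifolds}, \texttt{arXiv:1203.3129}.

\end{thebibliography}
\end{document}
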